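\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{plain}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repchar}{Corollary \ref{cor:char}}
\newtheorem*{rephalf}{Theorem \ref{thm:half}}
\newtheorem*{replinear}{Theorem \ref{thm:linear}}

\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\s}{\sigma}
\newcommand{\bits}{{\{0,1\}}}
\newcommand{\Cantor}{{2^\omega}}
\newcommand{\EE}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sequences of positive dimension are diluted randoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sequence has positive effective Hausdorff dimension if and only if it is a diluted Martin-L\"of random: its bits along some set of positive lower density are random, even for a gambler who sees the whole past and is told when these bits are coming. For a sequence of dimension $s$, the set can be given density $2H^{-1}(s)$. If the positions are announced with unbounded but sublinear notice, the density is $H^{-1}(s)$. Both bounds are optimal, and some positive density can be guaranteed exactly when the notice is at most linear. The main tool is an exact form of the Sauer--Shelah lemma for probability distributions.
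\end{abstract}

\maketitle

The effective Hausdorff dimension of a binary sequence $X$ measures how much randomness it contains per bit:
\[
\dim(X)=\liminf_{n\to\infty}\frac{K(X\rest n)}{n},
\]
where $K$ is prefix-free complexity. (See \cite{DH} for background.) The first example that one meets of a sequence of dimension $1/2$ is made by \emph{dilution}: take a Martin-L\"of (ML) random sequence and insert a zero after each bit. Inserting other bits would also give positive dimension, as would inserting them at irregular intervals, provided that the random bits keep positive density and the insertions give away nothing about the random bits still to come.

Is every sequence of positive dimension made like this? If we ask to recover the random sequence computably, the answer is no. Miller \cite{Miller} built a sequence of dimension $1/2$ that computes nothing of higher dimension, and Greenberg and Miller \cite{GM} built one of dimension $1$ that computes no random. This leaves the structural question, which Greenberg, Miller, Shen and Westrick \cite{GMSW} take as their theme: is a sequence of high dimension always a damaged random, even if we cannot locate the damage? They proved that a sequence of dimension $1$ differs from a random on a set of density zero. More generally, a sequence of dimension $s$ is within Besicovitch distance $1/2-H^{-1}(s)$ of a random, where $H\colon[0,1/2]\to[0,1]$ is binary entropy.

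We show that dilution accounts for \emph{all} sequences of positive dimension. Some care is needed in saying what this means. It is not enough to find a random subsequence of positive density, since $010101\dots$ has one; there, the randomness is all in the choice of positions. So we reveal the positions to the test, and ask how early they can be revealed.

A \emph{lookahead} is a computable nondecreasing function $g$ with $g(0)=0$ and $g(n)\ge n$. Given $X\in\Cantor$ and $S\subseteq\omega$, consider a gambler who reads $X$ and may bet on the bits at positions in $S$. By the time that $n$ bits of $X$ have been read, $g(n)$ bits of $S$ have been announced. Formally, a \emph{$g$-strategy} is a lower semicomputable function $M(\s,\alpha)\ge0$, defined for $\s\in\bits^n$ and $\alpha\in\bits^{g(n)}$, with value at most $1$ when $n=0$, such that for every $\beta\in\bits^{g(n+1)}$ extending $\alpha$,
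\begin{equation}\label{eq:strategy}
M(\s,\alpha)\ge
\begin{cases}
\tfrac12\bigl(M(\s0,\beta)+M(\s1,\beta)\bigr)&\text{if }\beta(n)=1,\\
\max\{M(\s0,\beta),M(\s1,\beta)\}&\text{if }\beta(n)=0.
\end{cases}
\end{equation}
We say that $X$ is \emph{$g$-random along $S$} if $M(X\rest n,S\rest{g(n)})$ is bounded for every $g$-strategy $M$. When $g(n)=n$ we say that $X$ is \emph{on-line random along $S$}; this is an instance of the on-line randomness of Chernov, Shen, Vereshchagin and Vovk \cite{CSVV}. It is the weakest of these notions, and for infinite $S$ it implies that the subsequence $X[S]$ of $X$ along $S$ is ML-random.

\begin{repmain}
Let $\dim(X)=s$.
\begin{enumerate}
\item $X$ is on-line random along a set of lower density at least $2H^{-1}(s)$.
\item If $g(n)/n\to1$, then $X$ is $g$-random along each of two disjoint sets of lower density at least $H^{-1}(s)$.
\end{enumerate}
\end{repmain}

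The first part has a converse, and so gives two characterisations.

\begin{repchar}
A sequence has positive dimension if and only if it is on-line random along a set of positive lower density. It has dimension $1$ if and only if it is on-line random along a set of density $1$.
\end{repchar}

Both of the results quoted from \cite{GMSW} follow, in a stronger form. Erase the bits of $X$ outside the set given by part (1), and replace them by coin tosses. We will see that the result is almost surely ML-random. Half of the erased bits change, so its distance from $X$ is at most $1/2-H^{-1}(s)$. Thus to repair a sequence it is enough to know where the damage is.

The density in part (1) cannot be improved. A typical Bernoulli sequence with parameter $p=H^{-1}(s)$ has dimension $s$, and its ones have density $p$. Half of the bits of a random subsequence are ones, so such a subsequence has upper density at most $2p$. Less obviously, the loss of a factor of two in part (2) is also necessary. It happens as soon as the notice tends to infinity, however slowly, and even in dimension $1$.

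\begin{rephalf}
Suppose that $g(n)-n\to\infty$. For every $s\in[0,1]$ and $q>H^{-1}(s)$ there is a sequence of dimension $s$ that is not $g$-random along any set of upper density greater than $q$.
\end{rephalf}

We can also say exactly how much lookahead is compatible with positive density.

\begin{replinear}
The following are equivalent for a lookahead $g$:
\begin{enumerate}
\item $g(n)=O(n)$;
\item every sequence of positive dimension is $g$-random along a set of positive lower density;
\item every sequence of dimension $1$ is $g$-random along such a set.
\end{enumerate}
\end{replinear}

The obstacle is that a sequence can encode its past in the location of its later defects. This does not arise for finite strings (Theorem \ref{thm:finite}) or for stationary processes (Theorem \ref{thm:stationary}), and in those settings the whole set of positions can be announced at the start. We do not determine the best density when $g(n)-n$ is eventually a positive constant, or when $g(n)=cn$ with $c>1$.

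\medskip

The proofs in \cite{GMSW} rest on Harper's isoperimetric theorem. Ours rest on a probabilistic form of the Sauer--Shelah lemma \cite{Sauer,Shelah}. It says that any random string of entropy $sn$ can be coupled with two disjoint sets of positions, of expected size at least $H^{-1}(s)n$, so that given either set, the bits in that set are \emph{exactly} uniform. We obtain it by turning the down-compressions of Alon \cite{Alon} and Frankl \cite{Frankl} into a Markov chain. For families of sets, the effect of compressing the coordinates in order is known as order shattering \cite{ARS}; see also \cite{Salo}. To pass to infinite sequences we use the compactness method of \cite{GMSW}.

\medskip

There are other ways of relating sequences of positive dimension to randoms. Doty \cite{Doty} showed that every sequence can be decompressed from a random one at the best possible rate, and Kjos-Hanssen \cite{KH} that every sequence of positive dimension is truth-table equivalent to an infinite subset of a random set. These results recode the sequence, whereas we find the random among its own bits. The work of \cite{GMSW} has been continued by Posobin and Shen \cite{PS}, who found the optimal increase in dimension under random noise, and by Goh, Miller, Soskova and Westrick \cite{GohEtAl}, who studied the distance needed to lower dimension.

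As for notation, we identify sets of positions with their characteristic sequences. The Besicovitch distance $d(X,Y)$ is the upper density of the set on which $X$ and $Y$ differ; recall that $d(X,Y)=0$ implies $\dim(X)=\dim(Y)$. Logarithms are binary. The function $H^{-1}$ is continuous, increasing and convex. For $a\le1/2$, an $L$-element set has at most $2^{H(a)L}$ subsets of size at most $aL$. Finally, by concavity,
\begin{equation}\label{eq:gap}
H(a+\delta)-H(a)\ge 1-H(1/2-\delta)\ge2\delta^2
\qquad(0\le a\le a+\delta\le1/2).
\end{equation}

%%%%%%%%
\section{Complex strings and random substrings}
%%%%%%%%

A coin with bias $p\le1/2$ can be simulated by tossing a fair coin with probability $2p$, and otherwise writing $0$. Doing this for each bit of a random string, conditionally on the earlier bits, marks a set of positions at which fair coins were used. But the later marks depend on the earlier tosses, so announcing them in advance gives the tosses away. The remedy is to choose the marks from right to left.

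\begin{lemma}\label{lem:coupling}
Let $x$ be a random element of $\bits^n$ with distribution $\mu$. On an extension of the probability space there are random sets $S_0,S_1,F\subseteq[0,n)$ such that for $e=0,1$ and $i<n$:
\begin{enumerate}
\item $S_0\cap S_1=\emptyset$, and the distribution of $S_e$ is $\mu$ composed with a permutation of $\bits^n$;
\item given $S_e$ and $x\rest i$, the bit $x(i)$ is uniform whenever $i\in S_e$;
\item given $F\rest{i+1}$ and $x\rest i$, the bit $x(i)$ is uniform whenever $i\in F$;
\item $\EE\bigl[(|F|-2|S_0|)^2\bigr]\le n$.
\end{enumerate}
\end{lemma}

By (2), the string $x[S_e]$ is uniformly distributed given $S_e$. If $\mu$ is uniform on a set $B$, then every possible value of $S_e$ is shattered by $B$, and by (1) there are $|B|$ such values. This is the usual counting form of the Sauer--Shelah lemma.

\begin{proof}
Let $f_n=\mu$. For $i=n-1,\dots,0$, define $f_i$ by sorting $f_{i+1}$ along coordinate $i$: for $|u|=i$ and $|v|=n-i-1$, let
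\begin{align*}
f_i(u0v)&=\max\{f_{i+1}(u0v),f_{i+1}(u1v)\},\\
f_i(u1v)&=\min\{f_{i+1}(u0v),f_{i+1}(u1v)\}.
\end{align*}
Each $f_i$ is $\mu$ composed with a permutation.

Let $U_0,\dots,U_{n-1}$ be uniform in $[0,1]$, independent of each other and of $x$. We define random strings $z_n=x,z_{n-1},\dots,z_0$, where $z_i$ has distribution $f_i$ and depends only on $x,U_i,\dots,U_{n-1}$. Given $z_{i+1}=ubv$ with $|u|=i$, let
\[
\theta_i=\frac{f_i(u1v)}{2f_{i+1}(ubv)}\le\frac12,
\]
the denominator being almost surely positive. Put $z_i=u1v$ if $U_i<\theta_i$, and $z_i=u0v$ otherwise. For each value of $b$,
\begin{equation}\label{eq:balance}
\Pr[z_{i+1}=ubv,\ U_i<\theta_i]
=\Pr[z_{i+1}=ubv,\ \theta_i\le U_i<2\theta_i]
=\frac{f_i(u1v)}2.
\end{equation}
Summing over $b$ gives $\Pr[z_i=u1v]=f_i(u1v)$. The remaining mass of the pair $\{u0v,u1v\}$ is $f_i(u0v)$, so $z_i$ does have distribution $f_i$.

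Let $S_0=z_0$ and $F=\{i:U_i<2\theta_i\}$. Obtain $S_1$ in the same way as $S_0$, from the same $x$, but using $1-U_i$ in place of $U_i$. If $i\in S_0$ then $U_i<1/2$, and if $i\in S_1$ then $U_i>1/2$. This proves (1).

The bit $b$ in \eqref{eq:balance} is $x(i)$, and the right-hand side does not depend on it. So given $z_i$ and the event $i\in F$, the bit $x(i)$ is uniform. This remains true if we also condition on $U_0,\dots,U_{i-1}$, which are independent of $x,U_i,\dots,U_{n-1}$. Now $x\rest i$, $F\rest i$ and the whole of $S_0$ are functions of $z_i,U_0,\dots,U_{i-1}$. This gives (3). As $S_0\subseteq F$, it also gives (2) for $e=0$, and $(x,S_1)$ has the same distribution as $(x,S_0)$.

Finally, $F(i)-2S_0(i)$ takes values in $\{-1,0,1\}$, and has mean zero given $x$ and $U_{i+1},\dots,U_{n-1}$. These $n$ variables are therefore orthogonal, and (4) follows.
\end{proof}

As a first application we prove the finite version of our theorem. In particular, it shows that a string of complexity $n-o(n)$ is a shuffle of two random strings and $o(n)$ further bits.

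\begin{theorem}\label{thm:finite}
There is a constant $c$ such that if $1\le k\le n$, $\s\in\bits^n$ and
\[
K(\s\mid n,k)\ge\log\sum_{i<k}\binom ni+c,
\]
then there are disjoint $S_0,S_1\subseteq[0,n)$, each of size at least $k$, with $K(\s[S_e]\mid S_e)\ge|S_e|-2$ for $e=0,1$.
\end{theorem}

\begin{proof}
Let $V=\sum_{i<k}\binom ni$, and let $B$ be the set of strings of length $n$ for which no such sets exist. It is c.e.\ given $n$ and $k$, so it is enough to show that $|B|\le4V$. If not, apply Lemma \ref{lem:coupling} to the uniform distribution on $B$. Each value of $S_e$ has probability at most $1/|B|$, so $\Pr[|S_e|<k]<1/4$. Since $x[S_e]$ is uniform given $S_e$, also $\Pr[K(x[S_e]\mid S_e)<|S_e|-2]<1/4$. Some outcome avoids all four events, contradicting $x\in B$.
\end{proof}

%%%%%%%%
\section{Dimension $s$ sequences and random subsequences}
%%%%%%%%

We now turn to infinite sequences. Throughout this section $g$ is a fixed lookahead.

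\begin{theorem}\label{thm:main}
Let $\dim(X)=s$.
\begin{enumerate}
\item $X$ is on-line random along a set of lower density at least $2H^{-1}(s)$.
\item If $g(n)/n\to1$, then $X$ is $g$-random along each of two disjoint sets of lower density at least $H^{-1}(s)$.
\end{enumerate}
\end{theorem}

As with ordinary supermartingales, there is only one strategy to defeat.

\begin{lemma}\label{lem:universal}
There is a $g$-strategy $M_g$ such that $M_g(X\rest n,S\rest{g(n)})\to\infty$ whenever $X$ is not $g$-random along $S$.
\end{lemma}

\begin{proof}
Given a nonnegative, finitely supported, rational-valued function, the least function above it satisfying \eqref{eq:strategy} can be computed by backward induction. Apply this to the approximations of each lower semicomputable function, freezing them before the initial value exceeds $1$. This gives an effective list $M_1,M_2,\dots$ of all $g$-strategies. Let $M_e^k$ equal $2^k$ from the first time that $M_e$ exceeds $2^k$, and equal $M_e$ before then. This is again a $g$-strategy, and we take $M_g=\sum_{e,k\ge1}2^{-e}M_e^k/(k(k+1))$.
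\end{proof}

Write $M_{\mathrm{id}}$ for this strategy in the on-line case. Fix a computable sequence $0=n_1<n_2<\cdots$. Let $I_j=[n_j,n_{j+1})$ and $L_j=|I_j|$, and assume that $L_j\ge j^5$.

We would like to choose the sets one block at a time. The difficulty is the one met in \cite{GMSW}: the next block of $X$ may be complex given the earlier blocks, and yet simple given our earlier choices. As in that paper, we maintain only that suitable choices \emph{exist}, and make them at the end by compactness.

A \emph{target} is a finite sequence $\bar a=(a_1,a_2,\dots)$ in which $a_i\in[0,1/2]$ is a multiple of $1/i$. Let $c_1=3$ and $c_{i+1}=(1+i^{-2})c_i$; these numbers are bounded. For $\s$ of length $n_j$ and a target $\bar a$ of length $j-1$, an \emph{$\bar a$-witness for $\s$} is a triple of sets $S_0,S_1,F\subseteq[0,n_j)$, with $S_0\cap S_1=\emptyset$, such that for $i<j$ and $e=0,1$,
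\begin{equation}\label{eq:size}
|S_e\cap I_i|\ge a_iL_i-(g(n_i)-n_i),\qquad
|F\cap I_i|\ge(2a_i-1/i)L_i,
\end{equation}
and for $i\le j$,
\begin{equation}\label{eq:capital}
D_i:=M_{\mathrm{id}}(\s\rest{n_i},F\rest{n_i})
+\sum_{e=0,1}M_g(\s\rest{n_i},S_e\rest{g(n_i)})\le c_i.
\end{equation}
Here finite sets are viewed as subsets of $\omega$. The empty string has a witness, and having no witness is a c.e.\ property of $(\s,\bar a)$.

\begin{lemma}\label{lem:count}
Let $j\ge4$, let $\bar a=(a_1,\dots,a_j)$ be a target, and suppose that $\s\in\bits^{n_j}$ has an $(a_1,\dots,a_{j-1})$-witness. Then the set
\[
B=\{\tau\in\bits^{L_j}:\s\tau\text{ has no $\bar a$-witness}\}
\]
has at most $8j^22^{H(a_j)L_j}$ elements.
\end{lemma}

\begin{proof}
Suppose not, and let $(S_0,S_1,F)$ be a witness for $\s$. Apply Lemma \ref{lem:coupling} to a uniformly random $\tau\in B$. Call the three resulting sets $T_0,T_1,G$, and regard them as subsets of $I_j$. We show that with positive probability,
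\[
S_e'=S_e\cup\bigl(T_e\setminus[0,g(n_j))\bigr),\qquad F'=F\cup G
\]
form an $\bar a$-witness for $\s\tau$. This will contradict $\tau\in B$.

The sets $S_0'$ and $S_1'$ are disjoint. We have changed neither $S_e\rest{g(n_j)}$ nor $F\rest{n_j}$, so the old instances of \eqref{eq:size} and \eqref{eq:capital} still hold.

By Lemma \ref{lem:coupling}(1), $\Pr[|T_e|<a_jL_j]<1/(8j^2)$ for each $e$. By Lemma \ref{lem:coupling}(4) and Chebyshev's inequality,
\[
\Pr\bigl[|G|<2|T_0|-L_j/j\bigr]\le j^2/L_j\le1/(4j^2).
\]
So \eqref{eq:size} fails for $i=j$ with probability less than $1/(2j^2)$.

Next, condition on $T_e$, and follow the capital of $M_g$ through the block $I_j$. The set $S_e'$ is now fixed. At positions outside it the capital cannot increase. At positions inside it the next bit is uniform given the earlier ones, by Lemma \ref{lem:coupling}(2). So the expected capital does not increase. The same is true of $M_{\mathrm{id}}$ along $F'$, by Lemma \ref{lem:coupling}(3), if at each step we condition on $G$ only up to and including the current position. Hence $\EE D_{j+1}\le D_j\le c_j$. By Markov's inequality, $D_{j+1}\le c_{j+1}$ with probability at least $1/(j^2+1)\ge1/(2j^2)$. Some outcome therefore satisfies all the requirements.
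\end{proof}

The witness for $\s$ was used to bound the size of $B$, but it is not needed to enumerate $B$. This is what makes the induction work. Given $X$, let
\[
s_j=\min\bigl\{1,\ K(X[I_j]\mid X\rest{n_j})/L_j\bigr\}.
\]
Since $L_j$ can be computed from $n_j$, we have
\begin{equation}\label{eq:chain}
K(X\rest{n_{j+1}})\le K(X\rest{n_j})+s_jL_j+O(1).
\end{equation}

\begin{lemma}\label{lem:blocks}
For every $X$ there are a set $F$ and disjoint sets $S_0,S_1$ such that $X$ is on-line random along $F$, is $g$-random along each $S_e$, and for all sufficiently large $j$,
\begin{align*}
|F\cap I_j|&\ge\bigl(2H^{-1}(s_j)-5/j\bigr)L_j,\\
|S_e\cap I_j|&\ge\bigl(H^{-1}(s_j)-2/j\bigr)L_j-(g(n_j)-n_j).
\end{align*}
\end{lemma}

\begin{proof}
A target of length $j$ can be described in $O(j\log j)$ bits. So in the situation of Lemma \ref{lem:count}, every $\tau\in B$ has
\[
K(\tau\mid\s)\le H(a_j)L_j+O(j\log j+\log L_j).
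\]
As $L_j/j^2\ge\max\{j^3,L_j^{3/5}\}$, there is a $j_0\ge4$, independent of $\s$ and $\bar a$, such that the error term is less than $2L_j/j^2$ for $j\ge j_0$.

Let $a_j=0$ for $j<j_0$. For $j\ge j_0$, let $a_j$ be the largest nonnegative multiple of $1/j$ that is at most $H^{-1}(s_j)-1/j$, or $0$ if there is none. In either case $a_j\ge H^{-1}(s_j)-2/j$.

We claim that each $X\rest{n_j}$ has an $(a_1,\dots,a_{j-1})$-witness. Assume this for $j$. If $a_j=0$, the same triple serves for $X\rest{n_{j+1}}$, because no bets are allowed in $I_j$. If $a_j>0$, then \eqref{eq:gap} gives
\[
K(X[I_j]\mid X\rest{n_j})\ge s_jL_j\ge H(a_j)L_j+2L_j/j^2.
\]
So $X[I_j]\notin B$, which is the claim for $j+1$.

Take a limit point $(S_0,S_1,F)$ of these witnesses in $(\Cantor)^3$. For our fixed $X$, each instance of \eqref{eq:size} and \eqref{eq:capital} depends on finitely many bits of the three sets. So all instances hold in the limit, as does disjointness. The size bounds follow from \eqref{eq:size}. By \eqref{eq:capital}, none of the three capitals tends to infinity, and Lemma \ref{lem:universal} gives randomness.
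\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $g(n)/n\to1$; for part (1) we may take $g(n)=n$. Define the blocks by
\[
L_j=j^5+\Bigl\lceil\sqrt{n_j(g(n_j)-n_j)}\,\Bigr\rceil.
\]
Since $n_j\ge\sum_{i<j}i^5$, we have $L_j=o(n_j)$. Also $g(n_j)-n_j=o(L_j)$. By \eqref{eq:chain},
\[
\frac1{n_j}\sum_{i<j}s_iL_i\ge s-o(1),
\quad\text{and so by convexity,}\quad
\frac1{n_j}\sum_{i<j}H^{-1}(s_i)L_i\ge H^{-1}(s)-o(1).
\]
Summing the bounds of Lemma \ref{lem:blocks} gives the required densities along the sequence $n_j$. This suffices, because $n_{j+1}/n_j\to1$.
\end{proof}

It remains to justify what was said at the outset about on-line randomness.

\begin{lemma}\label{lem:consequences}
Suppose that $X$ is on-line random along an infinite set $S$. Then:
\begin{enumerate}
\item $X[S]$ is ML-random;
\item if the bits of $X$ outside $S$ are replaced by independent fair coin tosses, the resulting sequence $Y$ is almost surely ML-random;
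\item $K(X\rest n)\ge|S\cap[0,n)|-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a lower semicomputable supermartingale, with initial value at most $1$, that tends to infinity on every nonrandom sequence. For (1), use the strategy $M(\s,\alpha)=N(\s[\alpha])$.

For (2), let $M(\s,\alpha)$ be the average of $N(\tau)$ over the strings $\tau$ of length $|\s|$ that agree with $\s$ on $\alpha$. This is an on-line strategy, so $\EE N(Y\rest n)=M(X\rest n,S\rest n)$ is bounded. By Fatou's lemma, $\liminf_nN(Y\rest n)$ is almost surely finite.

For (3), give each string $u$ a stake of $2^{-K(u)}$, and let it bet everything on $X(i)=u(i)$ at each $i\in S$ with $i<|u|$. The total capital after $n$ steps is at least $2^{|S\cap[0,n)|-K(X\rest n)}$, and is bounded.
\end{proof}

By part (3), $\dim(X)$ is at least the lower density of $S$. Together with Theorem \ref{thm:main}, this proves:

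\begin{corollary}\label{cor:char}
A sequence has positive dimension if and only if it is on-line random along a set of positive lower density. It has dimension $1$ if and only if it is on-line random along a set of density $1$. \qed
\end{corollary}

%%%%%%%%
\section{Intermezzo: stationary processes}
%%%%%%%%

A binary subshift of positive entropy realises every pattern along some set of positive density \cite{Weiss}; for measure-theoretic versions of this kind of independence, see \cite{KL}. Lemma \ref{lem:coupling} shows that if the set is allowed to be random, then all the patterns can be made equally likely. No bound on the lookahead is needed.

\begin{theorem}\label{thm:stationary}
Every stationary binary process $X=(X_i)_{i\in\mathbb Z}$ of entropy rate $h$ has a stationary coupling with disjoint random sets $S_0,S_1\subseteq\mathbb Z$ such that, for $e=0,1$, we have $\Pr[0\in S_e]\ge H^{-1}(h)$, and given the entire set $S_e$, the bits $(X_i)_{i\in S_e}$ are independent and uniform.
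\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:coupling} to $(X_0,\dots,X_{n-1})$. By part (1), $S_e$ has the same Shannon entropy as this string, which is at least $hn$. The two sets are disjoint and, by their construction, identically distributed, so $p_n=\EE|S_e|/n\le1/2$. By subadditivity and concavity, the entropy of $S_e$ is at most $nH(p_n)$. Hence $p_n\ge H^{-1}(h)$.

Pad the string and the two sets with zeros in both directions, and move the origin to an independent, uniformly chosen point of $[0,n)$. Take a weak limit point of these distributions as $n\to\infty$. It is stationary, its first coordinate is distributed as $X$, its two sets are disjoint, and $\Pr[0\in S_e]\ge H^{-1}(h)$.

Let $\varphi$ be a function of finitely many bits of $S_e$ and finitely many $X_i$ with $i<0$. By Lemma \ref{lem:coupling}(2),
\[
\EE\bigl[(2X_0-1)\,S_e(0)\,\varphi\bigr]=0
\]
for each $n$, and so also in the limit. By stationarity, $X_i$ is uniform given $S_e$ and $(X_k)_{k<i}$ whenever $i\in S_e$. The theorem follows.
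\end{proof}

%%%%%%%%
\section{Lookahead and density}
%%%%%%%%

Lastly, we show what lookahead costs. In both of our examples we change a typical sequence on a set of density zero, so that every large set of positions contains something for the gambler to exploit. In the first, we forbid a random family of unlikely patterns. Random constraints were used in a similar way by Kahn and Kalai \cite{KK} to build Boolean functions without influential coalitions.

\begin{theorem}\label{thm:half}
Suppose that $g(n)-n\to\infty$. For every $s\in[0,1]$ and $q>H^{-1}(s)$ there is a sequence of dimension $s$ that is not $g$-random along any set of upper density greater than $q$.
\end{theorem}

\begin{proof}
Let $p=H^{-1}(s)$. We may assume that $q<1$ is rational. Fix a rational $r\in(p,q)$, and $k_0$ with $q-1/k_0\ge r$.

For each $k\ge k_0$ there is a family $\mathcal G_k$ of at most $\lceil k^2r^{-k}\rceil$ subsets of $[0,k^2)$, each of size $k$, such that every subset of size at least $qk^2$ contains a member of $\mathcal G_k$. Indeed, a uniformly random $k$-element set lies inside a given set of that size with probability at least $(q-1/k)^k\ge r^k$. So $\lceil k^2r^{-k}\rceil$ independent choices fail with probability at most $2^{k^2}e^{-k^2}<1$. We can find $\mathcal G_k$ by search.

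Divide $\omega$ computably into consecutive intervals $J_1,J_2,\dots$, as follows. If $J_t$ begins at $n$, let $k_t$ be the largest $k$ with $n+k^2\le g(n)$ and $4^k\le t$. If $k_t\ge k_0$, give $J_t$ length $k_t^2$ and place a copy of $\mathcal G_{k_t}$ on it. Otherwise give it length $1$. Since $g(n)-n\to\infty$, we have $k_t\to\infty$, and we can ignore the finitely many intervals of the second kind. For the others, $|J_t|\le(\log t)^2$.

Let $Z$ be a Bernoulli sequence with parameter $p$; almost surely $\dim(Z)=s$. Obtain $X$ from $Z$ by overwriting $J_t$ with zeros whenever $Z$ is identically $1$ on a member of its family. The probability of this is at most $\lceil k_t^2r^{-k_t}\rceil p^{k_t}$, which tends to $0$. The numbers of positions overwritten in the various $J_t$ are independent, and are bounded by $(\log t)^2$. So by Kolmogorov's strong law, $d(X,Z)=0$ almost surely. Fix an outcome with $\dim(X)=s$.

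On reaching $J_t$, the gambler already knows $S\cap J_t$. If this set contains a member of the family, the gambler picks the first one, and bets everything that $X$ is not identically $1$ on it. This involves only positions in $S$, and it always wins. It multiplies the capital by
\[
(1-2^{-k_t})^{-1}\ge1+t^{-1/2}.
\]
Suppose that $S$ has upper density greater than $q$. Then for some $\delta>0$ and infinitely many $T$, the intervals $J_t$ with $t\le T$ and $|S\cap J_t|\ge q|J_t|$ have total length at least $\delta T$. There are at least $\delta T/(\log T)^2$ of them, and each offers a winning bet. The capital is thus at least $(1+T^{-1/2})^{\delta T/(\log T)^2}$, which is unbounded.
\end{proof}

In the second example, the location of the defects depends on the past of the sequence. A large set of positions must either contain many defects or, by avoiding them, betray the past.

\begin{theorem}\label{thm:linear}
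The following are equivalent for a lookahead $g$:
\begin{enumerate}
\item $g(n)=O(n)$;
\item every sequence of positive dimension is $g$-random along a set of positive lower density;
\item every sequence of dimension $1$ is $g$-random along such a set.
\end{enumerate}
\end{theorem}

The defects come from the standard probabilistic construction of a sampler.

\begin{lemma}\label{lem:sampler}
Let $t\ge4$ and $m\ge1$. Divide an interval $J$ of length $t^4m$ into groups of $t$ consecutive positions. There are sets $Z(u)\subseteq J$, for $u\in\bits^m$, each containing one point from every group, such that for every $W\subseteq J$ with $|W|\ge t^3m$, the set
\[
E(W)=\{u:|W\cap Z(u)|\le2m\}
\]
has fewer than $16t^2$ elements.
\end{lemma}

\begin{proof}
Choose all the points independently and uniformly. For fixed $W$ and $u$, the mean of $|W\cap Z(u)|$ is at least $t^2m$. By the Chernoff bound, $u\in E(W)$ with probability at most $e^{-t^2m/8}$, independently for different $u$. So the probability of failure is at most
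\[
2^{t^4m}\bigl(2^me^{-t^2m/8}\bigr)^{16t^2}\le2^{t^4m}e^{-t^4m}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose that $g(n)\le cn$ and $\dim(X)=s>0$. Choose an integer $b\ge32$ with $1/b<s/2$ and $(b-1)H^{-1}(s/2)>c+1$. Apply Lemma \ref{lem:blocks} with $n_j=b^j$ for $j\ge2$. By \eqref{eq:chain}, $s_j\ge s-1/b-o(1)$, so eventually $s_j\ge s/2$. The lemma then gives $|S_0\cap I_j|\ge n_j$ for all large $j$, and so $S_0$ has lower density at least $b^{-2}$. Thus (1) implies (2), which clearly implies (3).

Now suppose that $g(n)/n$ is unbounded. We can compute numbers $\ell_t\ge t$, for $t\ge4$, such that with $m_t=t\ell_t$ and $b_t=(1+t^4)m_t$ we have
\[
g(\ell_t)\ge b_t\quad\text{and}\quad\ell_{t+1}\ge b_t.
\]
By search, find sets $Z_t(u)$ as in Lemma \ref{lem:sampler} for $m=m_t$ and $J=[m_t,b_t)$, and write $E_t$ for the corresponding function $E$. Starting with a ML-random sequence, for $t=4,5,\dots$ in turn, change to zero the bits in $Z_t(u_t)$, where $u_t$ is the current prefix of length $m_t$. Call the result $X$; note that $u_t=X\rest{m_t}$. The changes have density zero, so $\dim(X)=1$.

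For each $t$ the gambler plays two games, with a stake of $2^{-t}$ in each. Let $W_t=S\cap[m_t,b_t)$.

In the first game, the stake is divided equally among the strings $u\in\bits^{m_t}$. The share of $u$, with its winnings, is bet on $0$ at every position in $W_t\cap Z_t(u)$. If $u_t\notin E_t(W_t)$, this earns at least $2^{m_t-t}$.

The second game begins at time $\ell_t$, when $W_t$ is already known. If $|W_t|\ge t^3m_t$ and $E_t(W_t)$ is nonempty, the stake is divided equally among the strings $u\in E_t(W_t)$. The share of $u$, with its winnings, is bet on $X(i)=u(i)$ at every $i\in S\cap[\ell_t,m_t)$. If this game is played and $u_t\in E_t(W_t)$, it earns at least
\[
\frac{2^{|S\cap[\ell_t,m_t)|-t}}{16t^2}.
\]

Let $S$ have lower density greater than $\delta>0$. For large $t$ we have $|W_t|\ge\delta b_t-m_t\ge t^3m_t$ and $|S\cap[\ell_t,m_t)|\ge\delta m_t/2$. So one of the two games earns at least $2^{\delta m_t/2-t}/(16t^2)$. As $m_t\ge t^2$, the total capital is unbounded, and (3) fails.
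\end{proof}

The last gambler never looks at a bit of $X$ outside $S$, and so can be simulated by a martingale that reads $X[S]$ and has $S$ as an oracle. Taking $g(n)=n^2$, we obtain a sequence $X$ of dimension $1$ such that $X[S]$ is not ML-random relative to $S$ for any $S$ of positive lower density. In particular, Theorems \ref{thm:finite} and \ref{thm:stationary} do not extend to arbitrary infinite sequences without a bound on the lookahead.

\end{document}
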